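\documentclass[11pt]{amsart}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{problem}{Open Problem}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Local optimality of lattice coverings]{The Leech Lattice and
Generic Lattice Optima are Locally Optimal among All Sphere Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in every dimension, a locally optimal lattice covering
by balls whose deep holes are simplices cannot be improved by small
independent changes of the centers and radii. No periodicity is
assumed. The same holds for the Leech lattice. We also prove a global
bound: a covering by homothets of any convex body that has the
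combinatorics of a lattice triangulation is at least as dense as the
best lattice covering. The proofs average the covering over the
lattice and control the result by a degree argument.
\end{abstract}

\maketitle

Let $K\subset\R^d$, $d\ge2$, be a convex body with the origin in its
interior. A {\em covering} will be a family of bodies $r_iK+x_i$ with
union $\R^d$, where the {\em centers} $x_i$ form a locally finite set
and the ratios $r_i$ lie between two positive constants. Its
{\em density} is
$$
\liminf_{t\to\infty}\ \frac{1}{\vol B(0,t)}\sum_{|x_i|\le t}r_i^d\vol K .
$$
Write $\theta_L(K)$ for the least density of a covering by the
translates of $K$ along a lattice.

For a lattice $L$, let $\mu=\mu(L)$ be the covering radius and let
$\Theta(L)=\vol B(0,\mu)/\det L$. We call $L$ {\em locally optimal} if
$\Theta(AL)\ge\Theta(L)$ for all matrices $A$ near the identity. It is
an old question whether non-lattice coverings by equal balls can be
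thinner than lattice coverings (see \cite{bmp, sv-comp}). We treat its
local form: can a locally optimal lattice be improved by letting each
ball move on its own?

An {\em $\epsilon$-deformation} of $L$ is a family of balls
$B(u(v),r(v))$, $v\in L$, such that
$$
|u(v)-u(w)-(v-w)|\le\epsilon|v-w|,\qquad |r(v)-\mu|\le\epsilon
\qquad(v,w\in L).
$$
This allows small displacements of any period or of none, small linear
changes, and slow bending. We call $L$ {\em stable} if, for some
$\epsilon>0$, every $\epsilon$-deformation that covers $\R^d$ has
density at least $\Theta(L)$. Stable lattices are clearly locally
optimal.

Theorem \ref{equivalence} proves the converse for all lattices whose
deep holes are simplices. This includes every generic lattice, that is,
every lattice whose Delaunay subdivision is a triangulation. Theorem
\ref{leech} shows that the Leech lattice, which is far from generic,
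is stable too, as is $A_d^*$ for every $d$. Two further results need no
smallness assumption. Theorem \ref{type} bounds the density of all
coverings with the combinatorics of a lattice. By Theorem
\ref{permutohedra}, $A_d^*$ is a thinnest covering among all coverings
by equal balls in general position whose Voronoi cells are
combinatorial permutohedra. We do not resolve the unrestricted global
question.

Section 1 contains the averaging argument, for arbitrary convex bodies,
and Section 2 reviews what is known for balls. In Section 3 we attach
matrices to deep holes, and in Section 4 we use them to prove
stability. Section 5 deals with permutohedral cells and Section 6 with
the case of equality. We end with the cases that remain open.

\section{Lattice coverings bound coverings of lattice type}

A {\em lattice triangulation} is a triangulation of $\R^d$ whose vertex
set is a lattice $L$ and which is invariant under $L$. Every lattice
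has one, for instance the Freudenthal triangulation in a basis.

\begin{defn}
A {\em net} of a covering is a triangulation of $\R^d$, with the
centers as vertices, such that the bodies at the vertices of any
simplex have a common point. A covering is {\em of lattice type} if it
has a net that is isomorphic, as a simplicial complex, to a lattice
triangulation.
\end{defn}

For a covering by equal balls in general position, the Delaunay
triangulation of the centers is a net.

\begin{thm}
\label{type}
Every covering of lattice type by homothets of a convex body $K$ has
density at least $\theta_L(K)$.
\end{thm}

We use topology only through the following standard fact.

\begin{lemma}
\label{onto}
Let $U$ be a homeomorphism of $\R^d$ onto itself, and let $V$ be
continuous with $|V-U|\le b$ everywhere. Then $V$ is onto.
\end{lemma}

\begin{proof}
Given $y$, the map $z\mapsto y+z-V(U^{-1}z)$ sends the closed ball
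$B(y,b)$ into itself. At a fixed point we have $V(U^{-1}z)=y$.
\end{proof}

Fix a lattice triangulation $\mathcal T$ with vertex set $L$. For a
function $f$ on $L$, let $\hat f$ be its extension that is affine on
each simplex. Let $\mathcal S$ be a finite family of finite subsets of
$L$. Call a matrix $A$ {\em admissible} if, for each $S\in\mathcal S$,
the bodies $K+As$, $s\in S$, have a common point. Put
$$
J=J(K,\mathcal S)=\sup\{|\det A| : A\text{ is admissible}\}.
$$

\begin{prop}
\label{average}
Let $r(v)K+u(v)$, $v\in L$, be a covering such that $\hat u$ is a
Lipschitz homeomorphism of $\R^d$. Suppose that
\begin{equation}
\label{meet}
\bigcap_{s\in S}\bigl(r(v+s)K+u(v+s)\bigr)\ne\emptyset
\qquad\text{for all }v\in L,\ S\in\mathcal S .
\end{equation}
Then the density of the covering is at least $\vol K/(J\det L)$.
\end{prop}

\begin{proof}
We may assume $J<\infty$. Let $\phi$ be a smooth probability density
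supported in the unit ball, and put $\phi_m(x)=m^{-d}\phi(x/m)$ for
$m\ge1$. Below, $C$ denotes constants independent of $m$, $x$ and $t$.
For a function $f$ on $L$, set
$$
f_m(x)=(\hat f*\phi_m)(x)=\sum_{v\in L}\omega_m(x-v)f(v).
$$
Here $\omega_m=\psi*\phi_m$, where $\psi$ is the piecewise affine
function equal to $1$ at the origin and $0$ at all other vertices. Thus
$\omega_m\ge0$ and $\sum_v\omega_m(x-v)=1$, so
$\int\omega_m=\det L$. Also $\omega_m$ is supported in $B(0,Cm)$.

Fix $S\in\mathcal S$ and choose a point $p(v)$ in each intersection
(\ref{meet}). Then $p(v)-u(v+s)\in r(v+s)K$ for $s\in S$. Multiply by
$\omega_m(x-v)$ and sum over $v$. As $K$ is convex, we get
\begin{equation}
\label{smoothed}
p_m(x)-u_m(x+s)\in r_m(x+s)K\qquad(x\in\R^d,\ s\in S).
\end{equation}
Since $\hat u$ is Lipschitz and $\hat r$ is bounded, we have
$\|D^2u_m\|\le C/m$ and $|Dr_m|\le C/m$. Recall that $0$ is interior to
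$K$ and that $r_m\ge\inf r>0$. So (\ref{smoothed}) and Taylor's formula
give
$$
\bigl(p_m(x)-u_m(x)\bigr)-Du_m(x)\,s\in(1+C/m)\,r_m(x)K\qquad(s\in S).
$$
This holds for every $S\in\mathcal S$, so the matrix
$Du_m(x)/\bigl((1+C/m)r_m(x)\bigr)$ is admissible. By the definition of
$J$ and Jensen's inequality,
\begin{equation}
\label{jacobian}
|\det Du_m(x)|\le J(1+C/m)^d\sum_{v\in L}\omega_m(x-v)\,r(v)^d .
\end{equation}

The map $u_m$ need not be injective. However, $|u_m-\hat u|\le Cm$, so
it is onto by Lemma \ref{onto}. Hence the integral of $|\det Du_m|$
over $E=u_m^{-1}(B(0,t))$ is at least $\vol B(0,t)$. If $x\in E$ and
$\omega_m(x-v)\ne0$, then $|u(v)|\le t+Cm$. Integrating
(\ref{jacobian}) over $E$ therefore gives
$$
\vol B(0,t)\le J(1+C/m)^d\det L\sum_{|u(v)|\le t+Cm}r(v)^d .
$$
Let $t\to\infty$, and then let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{type}]
Let the net be isomorphic to $\mathcal T$, and let $u$ be the
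isomorphism on vertices. Then $\hat u$ is a homeomorphism. It is
Lipschitz, because the two bodies at the ends of an edge meet. Let
$\mathcal S$ consist of the vertex sets of the $d$-simplices of
$\mathcal T$, one from each translation class. Then (\ref{meet})
holds. By Proposition \ref{average}, it is enough to show that $K+AL$
covers $\R^d$ whenever $A$ is admissible and invertible. Indeed, this
gives $\vol K/(J\det L)\ge\theta_L(K)$.

For each face $\tau$ of $\mathcal T$, choose a point $p_\tau$ lying in
$K+Av$ for all vertices $v$ of $\tau$. Send the barycenter of $\tau$ to
$p_\tau$, and extend affinely over the barycentric subdivision. The
resulting map $V$ stays within bounded distance of $A$, so it is onto.
Every $d$-simplex of the subdivision has a vertex $v\in L$, and by
convexity $V$ maps it into $K+Av$. So these bodies cover $\R^d$.
\end{proof}

The last step reassigns the vertices of a triangulation and uses the
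degree to see that the image simplices cover. This device is used by
De Loera, Peterson and Su \cite{dps}, and by Bliss and Su
\cite[Theorem 1]{bs}. Comparing a deformation with its mean gradient
by convexity is familiar from the Cauchy--Born rule in elasticity
\cite{ft}.

\section{Coverings by balls}

In the plane, Kershner \cite{kershner} proved that the hexagonal
lattice gives a thinnest covering by equal circles. In higher
dimensions the exact results concern lattices; see Table \ref{known}.
The lattice $A_d^*$ has
\begin{equation}
\label{adstar}
\Theta(A_d^*)=\vol B(0,1)\,\sqrt{d+1}
\left(\frac{d(d+2)}{12(d+1)}\right)^{d/2}.
\end{equation}

\begin{table}[h]
\caption{Earlier results, in which the competitors are lattices. All of
these lattices are stable by Theorem \ref{leech}.}
\label{known}
{\footnotesize
\begin{tabular}{|l|r|l|}
\hline
Lattice & $\Theta$ & Status among lattices\\
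\hline
$A_3^*$ & 1.4635 & optimal (Bambah \cite{bambah})\\
$A_4^*$ & 1.7655 & optimal (Delone--Ryshkov \cite{dr})\\
$A_5^*$ & 2.1243 & optimal (Ryshkov--Baranovskii \cite{rb})\\
$A_d^*$ & see (\ref{adstar}) & locally optimal (Gameckii \cite{gameckii},
  Bleicher \cite{bleicher})\\
Leech & 7.9035 & locally optimal (Sch\"urmann--Vallentin \cite{sv-leech})\\
\hline
\end{tabular}}
\end{table}

Barnes and Dickson \cite{bd} characterized the locally optimal generic
lattices. Their condition is essentially the one we call balance
below. The work closest to ours is that of Sch\"urmann and Vallentin
\cite{sv-leech}. They bound the circumradius of a Delaunay simplex by a
moment of inertia and apply this to a symmetric family of simplices in
the Leech lattice. We use the same estimate in Section 3. In both
papers only the quadratic form varies, so there are finitely many
parameters.

For packings, the passage from lattices to periodic sets was made by
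Sch\"urmann \cite{schurmann}, who proved that perfect, strongly
eutactic lattices are locally optimal among periodic packings. We know
of no published counterpart for coverings in dimensions $d\ge3$. Our
$\epsilon$ depends only on $L$, and not on a period.

\section{Deep holes and their moments}

A {\em deep hole} of $L$ is a point $c$ at distance $\mu$ from $L$.Its {\em vertices} are the points of
$S_c=\{s\in L:|s-c|=\mu\}$.

\begin{lemma}
\label{interior}
A deep hole lies in the interior of the convex hull of its vertices.
\end{lemma}

\begin{proof}
Otherwise some unit vector $e$ has $\langle e,s-c\rangle\le0$ for all
$s\in S_c$. For small $t>0$, the point $c+te$ is then farther than
$\mu$ from every point of $L$.
\end{proof}

In particular a deep hole is determined by its vertices, so there are
finitely many deep holes modulo $L$. We call $c$ {\em simplicial} if
$|S_c|=d+1$. In that case $c=\sum_{s\in S_c}\lambda_s s$ for unique
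positive weights with sum $1$, and we define
$$
M_c=\sum_{s\in S_c}\lambda_s(s-c)(s-c)^{\mathsf T}.
$$
Note that $\tr M_c=\mu^2$.

\begin{defn}
The lattice $L$ is {\em balanced} if there are finitely many simplicial
deep holes $c$, and weights $\alpha_c>0$ with sum $1$, such that
\begin{equation}
\label{balance}
\sum_c\alpha_cM_c=\frac{\mu^2}{d}\,I .
\end{equation}
\end{defn}

A balanced lattice may also have deep holes that are not simplicial.

\begin{lemma}
\label{irreducible}
If $L$ has a simplicial deep hole and the orthogonal symmetry group of
$L$ acts irreducibly on $\R^d$, then $L$ is balanced.
\end{lemma}

\begin{proof}
Average $M_{gc}=gM_cg^{\mathsf T}$ over the group. The result is a
symmetric matrix whose eigenspaces are invariant, so it is scalar. Its
trace is $\mu^2$.
\end{proof}

Suppose that balls $B(x_s,r_s)$, $s\in S_c$, have a common point $p$,
and put $\bar x=\sum\lambda_sx_s$. Then
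\begin{equation}
\label{inertia}
\sum_s\lambda_sr_s^2\ \ge\ \sum_s\lambda_s|x_s-p|^2
\ \ge\ \sum_s\lambda_s|x_s-\bar x|^2 .
\end{equation}

\begin{prop}
\label{balanced-bound}
Let $L$ be balanced. Let $B(u(v),r(v))$, $v\in L$, be a covering such
that $\hat u$ is a Lipschitz homeomorphism for some lattice
triangulation on $L$. Suppose that, for each simplicial deep hole $c$,
the balls indexed by $S_c$ have a common point. Then the density of the
covering is at least $\Theta(L)$.
\end{prop}

\begin{proof}
Apply Proposition \ref{average} with $K=B(0,\mu)$ and ratios
$r(v)/\mu$, taking for $\mathcal S$ the sets $S_c$ that occur in
(\ref{balance}). If $A$ is admissible, then (\ref{inertia}) gives
$\tr(AM_cA^{\mathsf T})\le\mu^2$ for each such $c$. By (\ref{balance}),
$\tr(AA^{\mathsf T})\le d$. The arithmetic--geometric mean inequality
now gives $|\det A|\le1$. Hence $J\le1$.
\end{proof}

\section{Stability}

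\begin{prop}
\label{stable}
Every balanced lattice is stable.
\end{prop}

\begin{proof}
Take an $\epsilon$-deformation that covers $\R^d$. We check the
hypotheses of Proposition \ref{balanced-bound} for small $\epsilon$.
Constants in this proof depend only on $L$ and on a fixed lattice
triangulation.

The map $\hat u-\mathrm{id}$ is $C\epsilon$-Lipschitz. So $\hat u$ is a
bi-Lipschitz homeomorphism of $\R^d$ once $C\epsilon<1$.

Let $c$ be a simplicial deep hole and let $s_0\in S_c$. Translate the
covering so that $u(s_0)=s_0$. Then $|u(w)-w|\le\epsilon|w-s_0|$ for
all $w\in L$. We look for a point $c'$ at which the $d+1$ numbers
\begin{equation}
\label{powers}
|c'-u(s)|^2-r(s)^2,\qquad s\in S_c,
\end{equation}
are equal. This is a system of $d$ linear equations in $c'$. For the
undeformed lattice it is nonsingular and has the solution $c$. So for
small $\epsilon$ it has a solution with $|c'-c|\le C\epsilon$.

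There is an $\eta>0$, independent of $c$, such that $|w-c|\ge\mu+\eta$
for all $w\in L\setminus S_c$. For these $w$,
$$
|u(w)-c'|\ge(1-\epsilon)|w-c|-\epsilon\mu-C\epsilon>\mu+\epsilon\ge r(w)
$$
when $\epsilon$ is small. Since $c'$ is covered, it lies in a ball
indexed by $S_c$. The common value of (\ref{powers}) is therefore at
most $0$, and $c'$ lies in all of those balls.
\end{proof}

\begin{thm}
\label{equivalence}
Suppose that all deep holes of $L$ are simplicial. Then the following
are equivalent: {\rm (i)} $L$ is locally optimal among lattices;
{\rm (ii)} $L$ is balanced; {\rm (iii)} $L$ is stable.
\end{thm}

\begin{proof}
Proposition \ref{stable} shows that (ii) implies (iii). Since $\mu(AL)$
is continuous in $A$, (iii) implies (i). The remaining implication is
the first-variation argument of \cite{bd}, which we include.

Suppose $L$ is not balanced. Separate $(\mu^2/d)I$ strictly from the
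convex hull of the matrices $M_c$. All these matrices have the same
trace, so we obtain a symmetric $H$ with $\tr H=0$ and $\tr(HM_c)<0$
for every deep hole $c$. Put $A_t=I+tH$. Let $z_c(t)$ and $\rho_c(t)$
be the circumcenter and circumradius of $A_tS_c$. Differentiate
$|A_ts-z_c(t)|^2=\rho_c(t)^2$ at $t=0$ and sum with the weights
$\lambda_s$. The terms containing $z_c'(0)$ cancel, leaving
$$
(\rho_c^2)'(0)=2\tr(HM_c)<0 .
$$

The functions $y\mapsto\operatorname{dist}(A_ty,A_tL)$ converge
uniformly as $t\to0$. So for small $t$, a deep hole of $A_tL$ has the
form $A_ty$ with $y$ near a deep hole $c$ of $L$, and its vertices
belong to $A_tS_c$. By Lemma \ref{interior} they are all of $A_tS_c$.
Thus $\mu(A_tL)\le\max_c\rho_c(t)\le\mu-at$ for some $a>0$ and all
small $t>0$. As $\det A_t=1+O(t^2)$, the lattice $L$ is not locally
optimal.
\end{proof}

\begin{thm}
\label{leech}
The Leech lattice is stable, and so is $A_d^*$ for every $d\ge2$.
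\end{thm}

\begin{proof}
By Lemma \ref{irreducible} and Proposition \ref{stable}, we need an
irreducible symmetry group and one simplicial deep hole.

The Conway group $Co_0$ acts irreducibly on $\R^{24}$. Conway, Parker
and Sloane \cite[Chapter 23]{cs} proved that the Leech lattice has
covering radius $\sqrt2$ and classified its deep holes. Those of type
$A_{24}$ have exactly $25$ vertices, so they are simplicial.

The symmetry group of $A_d^*$ contains $S_{d+1}$ in its standard
irreducible representation. The Delaunay subdivision of $A_d^*$ is the
triangulation by alcoves of the affine Weyl group $\tilde A_d$
\cite[Chapter 21]{cs}. So all its deep holes are simplicial.
\end{proof}

\section{Coverings with permutohedral cells}

For the alcove triangulation, lattice type can be recognized one vertex
at a time. Let $\Sigma_d$ be the Coxeter complex of $S_{d+1}$. It is
the barycentric subdivision of the boundary of a $d$-simplex, and it is
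dual to the boundary of the $d$-dimensional permutohedron.

\begin{lemma}
\label{coxeter}
Let $\mathcal D$ be a triangulation of $\R^d$ in which every vertex
link is isomorphic to $\Sigma_d$. Then $\mathcal D$ is isomorphic to
the alcove triangulation of type $\tilde A_d$.
\end{lemma}

\begin{proof}
Each face of codimension $2$ lies in four or six $d$-simplices. Color
the vertices of one $d$-simplex with $d+1$ colors, and propagate the
coloring across facets. It returns unchanged around each face of
codimension $2$. Since $\R^d$ is simply connected, we obtain a proper
coloring of $\mathcal D$.

For a $d$-simplex $\sigma$, define a graph $\Gamma_\sigma$ on the
colors. Join $i$ to $j$ if the face of $\sigma$ that misses these two
colors lies in six $d$-simplices. By the hypothesis on links, deleting
any vertex of $\Gamma_\sigma$ leaves a path on $d$ vertices. If
$\Gamma_\sigma$ has $e$ edges, every degree is therefore $e-d+1$. From
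$2e=(d+1)(e-d+1)$ we get $e=d+1$, and it follows that $\Gamma_\sigma$
is a cycle.

This cycle does not depend on $\sigma$. For $d=2$ there is nothing to
prove. For $d\ge3$, let $\sigma$ and $\sigma'$ share a facet, and take
two colors $i,j$. The simplices share a vertex whose color is neither
$i$ nor $j$. Its link is a Coxeter complex, so $\Gamma_\sigma$ and
$\Gamma_{\sigma'}$ agree on the pair $i,j$.

Consequently the operations of crossing the facet that misses color $i$
satisfy the Coxeter relations of $\tilde A_d$. They define an action of
that group on the $d$-simplices of $\mathcal D$. Choosing a base
simplex, we obtain a color-preserving simplicial map from the alcove
triangulation to $\mathcal D$. The subgroup $S_{d+1}$ generated by any
$d$ of the operations acts transitively on the $(d+1)!$ simplices at a
vertex of the remaining color. It thus acts simply transitively there,
and our map is an isomorphism on every vertex link. So it is a covering
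map, and it is an isomorphism because $\R^d$ is simply connected.
\end{proof}

\begin{thm}
\label{permutohedra}
Consider a covering of $\R^d$ by equal balls. Suppose that exactly
$d+1$ Voronoi cells of the centers meet at each Voronoi vertex, and
that every cell is combinatorially a permutohedron. Then the density is
at least $\Theta(A_d^*)$.
\end{thm}

\begin{proof}
By Lemma \ref{coxeter}, there is an isomorphism $u$ from the Delaunay
triangulation of $A_d^*$ to that of the centers. The map $\hat u$ is a
Lipschitz homeomorphism. The circumcenter of a Delaunay simplex is
covered, and its nearest centers are the vertices of that simplex. So
it lies in all $d+1$ corresponding balls. Since $A_d^*$ is balanced,
Proposition \ref{balanced-bound} applies.
\end{proof}

For a plane convex body it is conjectured that no covering by
translates is thinner than the best lattice covering \cite{bmp}. This
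is classical for centrally symmetric bodies, and it was proved for
triangles by Januszewski \cite{jan}. Theorem \ref{type} and Lemma
\ref{coxeter} give the following case for all bodies, even with
unequal sizes.

\begin{cor}
If a covering of the plane by homothets of $K$ has a net in which every
vertex has degree six, then its density is at least $\theta_L(K)$.
\end{cor}

\section{Equality for periodic coverings}

Call a family $B(u(v),r(v))$ {\em periodic} if $u(v)=Av+w(v)$, where
$A$ is invertible and both $w$ and $r$ are invariant under a sublattice
of finite index. Let $\langle\,\cdot\,\rangle$ denote the mean over
$v$. For a balanced lattice, put
$$
\mathcal E(w)=\frac12\sum_c\alpha_c\sum_{s,s'\in S_c}\lambda_s\lambda_{s'}
\bigl\langle|w(v+s)-w(v+s')|^2\bigr\rangle .
$$

\begin{prop}
\label{excess}
If the covering in Proposition \ref{balanced-bound} is periodic, then
its density is at least
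$$
\Theta(L)\left(\frac{\tr(AA^{\mathsf T})/d+\mathcal E(w)/\mu^2}
{|\det A|^{2/d}}\right)^{d/2}.
$$
\end{prop}

\begin{proof}
Apply (\ref{inertia}) to the balls indexed by $v+S_c$. Average over $v$,
and then over $c$ with the weights $\alpha_c$. The cross terms between
$A$ and $w$ vanish, because $\langle w(v+s)\rangle$ does not depend on
$s$ and $\sum\lambda_s(s-c)=0$. Using (\ref{balance}), we get
$$
\langle r^2\rangle\ge\frac{\mu^2}{d}\tr(AA^{\mathsf T})+\mathcal E(w).
$$
The density equals $\Theta(L)\langle r^d\rangle/(\mu^d|\det A|)$, and
$\langle r^d\rangle\ge\langle r^2\rangle^{d/2}$.
\end{proof}

\begin{cor}
Let $L$ be $A_d^*$ or the Leech lattice, and let $\epsilon$ be small.
If a periodic $\epsilon$-deformation of $L$ covers $\R^d$ with density
$\Theta(L)$, then its centers form a set similar to $L$.
\end{cor}

\begin{proof}
Use the weights from Lemma \ref{irreducible}. By Proposition
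\ref{excess}, $A$ is a similarity and $\mathcal E(w)=0$. So $w$ is
invariant under all edge vectors of the holes in the chosen orbit. It
remains to see that these vectors generate $L$, for then $w$ is
constant. For $A_d^*$ they are the edge vectors of a lattice
triangulation. In the Leech lattice, a hole of type $A_{24}$ has edges
of squared length $4$. The group $Co_0$ is transitive on the vectors of
that length, and they generate the lattice \cite{cs}.
\end{proof}

\section{Conclusion}

Our argument rests on the fact that having a common point is a convex
condition on the centers and sizes of a group of homothets. A
simplicial deep hole imposes such a condition on every nearby covering.
A deep hole with more vertices can be triangulated in several ways, and
its translates need not all be triangulated alike. Averaging then no
longer applies. The Leech lattice escapes this difficulty because its
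simplicial holes already give balance.

\begin{problem}
Is every locally optimal lattice stable? By Theorem \ref{equivalence},
a counterexample must have a deep hole that is not simplicial.
\end{problem}

Theorem \ref{type} also restricts the global search. A covering that
beats all lattice coverings cannot have a net of lattice type, however
far its centers are from a lattice.

\begin{problem}
Can the assumption on the Voronoi cells be removed from Theorem
\ref{permutohedra} when $d=3$?
\end{problem}

\end{document}
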